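# An elementary proof of Kimura's reduction theorem for noetherian algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura proved that the silting modules of a noetherian algebra Λ over a complete local ring (R, 𝔪) correspond to its functorially finite torsion classes, and that both are unchanged modulo any ideal contained in 𝔪Λ. We give a short, self-contained proof. Whether a two-term complex with differential p is silting can be read off from the R-linear maps Hom(p, X), for X finitely generated, and these maps commute with reduction modulo 𝔪. We also give direct proofs of Kimura's theorems on arbitrary torsion classes and on mutation.

## 1. Introduction

Except in §6, R is a commutative noetherian ring, Λ is a module-finite R-algebra, and modules are finitely generated left modules.

A *two-term complex* is an object of 𝒦 = Kᵇ(proj Λ) isomorphic to one of the form P = (p: P⁻¹ → P⁰). These form a subcategory 𝒦² closed under direct summands. Write P ≥ Q if Hom(P, Q[1]) = 0. A two-term complex P is *presilting* if P ≥ P, and *silting* if moreover Λ ∈ thick P. A module M is *silting* if add M = add H⁰P for a silting P.

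Let 2-silt Λ and m-silt Λ be the sets of silting complexes and silting modules, where objects with the same additive closure are identified. Write Fac M for the class of quotients of modules in add M, and order m-silt Λ by inclusion of these classes. A *torsion class* is a class of modules closed under quotients and extensions. The torsion classes form a poset tors Λ, and the functorially finite ones form f-tors Λ.

Suppose X ⊕ Y is silting, with Y indecomposable and not in add X. Its *irreducible left mutation* at Y is X ⊕ Z, where Z is the cone of a left (add X)-approximation of Y. Right mutation is dual. Mutation of silting modules is defined through their complexes.

**Main Theorem** (Kimura [Kim, Theorems 1.4, 1.5 and 4.3]). *Let (R, 𝔪) be local and let I ⊆ 𝔪Λ be an ideal. Put $\bar\Lambda=\Lambda/I$ and $\bar P=\bar\Lambda\otimes_\Lambda P$.*

*(a) A two-term complex P is silting if and only if $\bar P$ is silting. The map $P\mapsto\bar P$ is an embedding of the two-term silting posets.*

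*(b) If R is complete, there is a commutative diagram of poset isomorphisms*

$$
\begin{array}{ccccc}
\text{2-silt}\,\Lambda&\xrightarrow{\ H^0\ }&\text{m-silt}\,\Lambda&\xrightarrow{\ \mathrm{Fac}\ }&\text{f-tors}\,\Lambda\\
\downarrow&&\downarrow&&\downarrow\\
\text{2-silt}\,\bar\Lambda&\xrightarrow{\ H^0\ }&\text{m-silt}\,\bar\Lambda&\xrightarrow{\ \mathrm{Fac}\ }&\text{f-tors}\,\bar\Lambda
\end{array}
$$

*whose vertical maps are $P\mapsto\bar P$, $M\mapsto M/IM$ and $\mathcal T\mapsto\mathcal T\cap\operatorname{mod}\bar\Lambda$.*

*(c) If R is complete, M ↦ M/IM is a bijection between isomorphism classes of basic silting modules, and it preserves mutation.*

We prove this in §§2–4. The other general theorems in Kimura's introduction, numbered 1.2, 1.3, 1.6 and 1.7, are proved in §§5–6. The Main Theorem does not depend on those two sections.

### Earlier proofs

For finite-dimensional algebras, the rows of the diagram are due to Adachi, Iyama and Reiten [AIR], and reduction is due to Eisele, Janssens and Raedschelders [EJR].

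Kimura obtains the left column from Nakayama's lemma, Bongartz completion and the silting order of Aihara and Iyama [AI]. For the rows he uses the correspondence with silting pairs from [IJY], together with classical tilting theory over Λ/ann M. His theorem on finite length torsion classes uses [DIRRT, Corollary 5.20], which rests on the brick labelling of lattices of torsion classes.

Hu, Liu and Zhao [HLZ, Proposition 2.1] give a direct proof of reduction in the finite-dimensional case. They use induction on square-zero ideals, the basis theorem for g-vectors and the correspondence of [AIR]. Gnedin [G] and Fushimi [F] prove reduction theorems for complexes of any length by dg methods, and Fushimi recovers Kimura's reduction. Iyama and Kimura [IK] study torsion classes over general base rings, building on [Kim].

### What is new

The contribution is the proofs, which are shortened in three ways.

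1. The Main Theorem is derived from a single test for silting on finitely generated modules (Proposition 2) and one pushout. The test is visibly invariant under reduction, and it also handles basicness and mutation. No tilting modules, silting pairs, Grothendieck groups or counts of summands occur, and no result of silting theory is assumed.
2. Both theorems on arbitrary torsion classes follow by multiplying a module by one element of R (Lemma 4). Bricks are not needed.
3. Schanuel's lemma supplies both the exchange triangle and the count of summands needed for the mutation theorem. The structure theory of [AI] is not needed.

The ingredients have precedents. For arbitrary modules, conditions (ii) and (iii) of Proposition 2 go back to Hoshino, Kato and Miyachi [HKM] and to [AMV]. Gnedin [G] uses a derived-category analogue of (ii). The use of Nakayama's lemma and lifting follows [EJR, Kim]. Other sources are credited where they are used.

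### Background assumed

If R is complete local, module-finite R-algebras are semiperfect [L, (23.3)]. We use the following standard consequences.

- The categories mod Λ and 𝒦 are Krull–Schmidt, and projective covers exist.
- After discarding a summand of its target, a left approximation f becomes *left minimal*: uf = f implies that u is invertible [KS].
- Projective modules lift modulo any ideal in the radical. Maps between them lift by projectivity, so every two-term complex over $\bar\Lambda$ lifts to Λ.

## 2. A test for silting

Let P = (p: P⁻¹ → P⁰) and M = H⁰P. For a module X, consider

$$p_X=\operatorname{Hom}(p,X):\operatorname{Hom}(P^0,X)\longrightarrow\operatorname{Hom}(P^{-1},X).$$

Its kernel is Hom(M, X). Call its cokernel E(X), and put D(P) = {X : E(X) = 0}. For an exact sequence 0 → X′ → X → X″ → 0, the snake lemma gives an exact sequence

$$0\to\operatorname{Hom}(M,X')\to\operatorname{Hom}(M,X)\to\operatorname{Hom}(M,X'')\to E(X')\to E(X)\to E(X'')\to0.\tag{1}$$

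Hence D(P) is a torsion class.

For a two-term complex Q, a chain map P → Q[1] is just a map P⁻¹ → Q⁰. Dividing by homotopies gives Hom(P, Q[1]) = E(H⁰Q). Thus

$$P\ge Q\iff H^0Q\in D(P).\tag{2}$$

By projectivity, every map H⁰P → H⁰Q lifts to a map P → Q. That is, H⁰ is full on 𝒦².

Finally, let P be presilting and let f: U → P′ be a morphism in 𝒦 with P′ ∈ add P and cone C. The cokernel of Hom(f, P) is Hom(C, P[1]), so

$$f\text{ is a left }(\operatorname{add}P)\text{-approximation}\iff C\ge P.\tag{3}$$

The next lemma is the silting form of Bongartz's lemma; compare [Ai].

**Lemma 1.** *Let P be presilting, and let C be the cone of a left (add P)-approximation U → P′ of a projective module U. Then P ⊕ C is presilting and H⁰C ∈ Fac H⁰P. If U = Λ, then P ⊕ C is silting.*

*Proof.* The cone C is two-term, and H⁰C is a quotient of H⁰P′. By (2) and (3), the torsion class D(P ⊕ C) contains H⁰P. It therefore contains H⁰C, so P ⊕ C is presilting by (2). Clearly U ∈ thick(P ⊕ C). ∎

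Such approximations exist because morphism spaces in 𝒦 are finitely generated over R.

**Proposition 2.** *For a presilting complex P with M = H⁰P, the following are equivalent.*

*(i) P is silting.*

*(ii) The map $p_X$ is bijective only for X = 0.*

*(iii) D(P) = Fac M.*

*(iv) Whenever P ⊕ Q is presilting, Q ∈ add P.*

*Proof.* (i)⇒(ii). The objects Q ∈ 𝒦 for which the complex Hom(Q, X) is acyclic form a thick subcategory. If it contains P, then it contains Λ, and X = 0.

(ii)⇒(iii). By (2), Fac M ⊆ D(P). Given X ∈ D(P), let X′ ∈ Fac M be the sum of the images of all maps M → X. Then Hom(M, X′) = Hom(M, X) and E(X′) = E(X) = 0. By (1), $p_{X/X'}$ is bijective. Hence X = X′.

(iii)⇒(iv). Choose g: Pⁿ → Q with Hom(P, g) onto, and form a triangle Z → Pⁿ → Q → Z[1]. Since H⁰Q ∈ D(P) = Fac M and H⁰ is full, H⁰g is onto. So the last differential (P⁰)ⁿ ⊕ Q⁻¹ → Q⁰ of Z is a split surjection, and Z is two-term. The choice of g gives P ≥ Z. Therefore

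$$H^0Z\in D(P)=\operatorname{Fac}M\subseteq D(Q).$$

By (2), the map Q → Z[1] is zero. Thus g splits.

(iv)⇒(i). Apply Lemma 1 with U = Λ. Then P ⊕ C is silting and C ∈ add P. ∎

## 3. Functorially finite torsion classes

**Proposition 3.** *The map P ↦ D(P) = Fac H⁰P is a poset embedding 2-silt Λ → f-tors Λ. It is onto if R is complete local.*

*Proof.* For silting P and Q, (2) and (iii) show that P ≥ Q if and only if D(P) ⊇ D(Q). If D(P) = D(Q), then P ⊕ Q is presilting, so add P = add Q by (iv).

We check that the torsion class Fac M, where M = H⁰P, is functorially finite. A right approximation of X is given by its largest submodule in Fac M. Let f: Λ → Mⁿ send 1 to a list of R-generators of M. Every map Λ → M factors through f. By projectivity, so does every map from Λ to a module in Fac M. For X = Λʳ/N, the induced map X → Mⁿʳ/fʳ(N) is therefore a left approximation.

Now let R be complete local and let 𝒯 ∈ f-tors Λ. Take a left minimal 𝒯-approximation f: Λ → M. Every element of a module in 𝒯 lies in the image of a map from M, so 𝒯 = Fac M. Moreover, *every surjection q: Y → M with Y ∈ 𝒯 splits*. Indeed, f lifts along q, and the lift has the form sf. Then qsf = f, so qs is invertible.

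Take a minimal projective presentation

$$P^{-1}\xrightarrow{\ p\ }P^0\xrightarrow{\ \pi\ }M\to0,$$

so that L = ker p is superfluous in P⁻¹. By Lemma 1 it suffices to show that P is presilting, that is, that every g: P⁻¹ → M factors through p. We adapt an argument of Auslander and Smalø [AS].

Form the pushout Y of p and g, with maps i: P⁰ → Y and j: M → Y satisfying ip = jg. There is an exact sequence

$$M\xrightarrow{\ j\ }Y\xrightarrow{\ q\ }M\to0,\qquad qi=\pi,\qquad\ker j=g(L).$$

Thus Y ∈ 𝒯, and q has a section s. Since q(i − sπ) = 0, projectivity gives i − sπ = jh for some h: P⁰ → M. Composing with p gives jg = jhp. So g′ = g − hp has image in g(L) = g′(L). This means that P⁻¹ = L + ker g′. As L is superfluous, g′ = 0. ∎

## 4. Proof of the Main Theorem

**(a)** The terms of P are finitely generated projective, so for every module X,

$$p_{X/\mathfrak mX}=p_X\otimes_RR/\mathfrak m.\tag{4}$$

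Also $p_X=\bar p_X$ when IX = 0.

By (4) and Nakayama's lemma, whether X belongs to D(P) depends only on X/𝔪X. The modules X and X/IX have the same quotient modulo 𝔪. Hence X ∈ D(P) if and only if $X/IX\in D(\bar P)$. Taking X = H⁰Q in (2) gives

$$P\ge Q\iff\bar P\ge\bar Q.$$

If $p_X$ is bijective for some X ≠ 0, then by (4) the same holds for the nonzero $\bar\Lambda$-module X/𝔪X. Conversely, every $\bar\Lambda$-module is a Λ-module. So P satisfies (ii) if and only if $\bar P$ does. Proposition 2 now gives (a).

**(b)** The maps H⁰ are onto by definition, so Proposition 3 shows that all horizontal maps are isomorphisms. Two-term complexes lift, so the left vertical map is an isomorphism by (a). The identities

$$H^0\bar P=H^0P/IH^0P,\qquad D(\bar P)=D(P)\cap\operatorname{mod}\bar\Lambda$$

show that the isomorphisms induced in the other columns are the stated maps.

**(c)** Let X ⊕ Y be silting, with Y indecomposable and not in add X. We claim that *$\bar Y$ is indecomposable and not in $\operatorname{add}\bar X$*.

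If $\bar Y\in\operatorname{add}\bar X$, then X is silting by (a). So Y ∈ add X by (iv), a contradiction. Next, write any decomposition of $\bar Y$ as $\bar U\oplus\bar V$ by lifting its summands. By (a), add(X ⊕ U ⊕ V) = add(X ⊕ Y). So Y is a summand of U, say. Then $\bar U\oplus\bar V$ is a summand of $\bar U$, which forces $\bar V=0$. This proves the claim.

It follows that reduction takes basic silting complexes to basic ones. The full functor H⁰ also preserves basic objects. Indeed, a nonzero quotient of a local endomorphism ring is local, and units lift to units. Thus H⁰ takes distinct indecomposables to distinct indecomposables, apart from those it kills. Every basic silting module is therefore H⁰T for a basic silting T, and its reduction $H^0\bar T$ is basic. With (b), this gives the bijection.

Finally, let Y → X′ → Z → Y[1] define an irreducible left mutation between two-term silting complexes X ⊕ Y and X ⊕ Z. Its reduction is a triangle, and $\bar Z\ge\bar X$. By (3), $\bar Y\to\overline{X'}$ is a left $(\operatorname{add}\bar X)$-approximation. By the claim, it defines an irreducible left mutation. Right mutation is treated dually. ∎

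**Remark.** The description of the inverse of Fac in [Kim, Theorem 3.5] also follows. Let P be silting and M = H⁰P. Since Ext¹(M, −) embeds in E, the module M is Ext-projective in Fac M. For X ∈ Fac M, the kernel of a right (add M)-approximation Mⁿ → X lies in D(P) = Fac M by (1). Hence every Ext-projective X belongs to add M.

## 5. Arbitrary torsion classes

Let (R, 𝔪) be local, not necessarily complete, and let fl Λ be the category of finite length modules. For a torsion class 𝒯 ⊆ fl Λ, put

$$\overline{\mathcal T}=\{X:\operatorname{Fac}X\cap\operatorname{fl}\Lambda\subseteq\mathcal T\}.$$

Square brackets denote intervals of torsion classes.

**Theorem A** ([Kim, Theorems 1.6 and 1.7]).

*(a) The map 𝒯 ↦ 𝒯₀ = 𝒯 ∩ mod(Λ/𝔪Λ) is a bijection tors(fl Λ) → tors(Λ/𝔪Λ).*

*(b) The set tors Λ is the disjoint union of the intervals $[\mathcal T,\overline{\mathcal T}]$, for 𝒯 ∈ tors(fl Λ).*

*(c) Suppose R is a domain of dimension one with fraction field K. Then $X\mapsto KX=K\otimes_RX$ induces a bijection from $[\mathcal T,\overline{\mathcal T}]$ to the interval $[0,K\overline{\mathcal T}]$ of tors KΛ.*

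For a torsion class 𝒞, let tX be the largest submodule of X belonging to 𝒞. Closure under extensions gives t(X/tX) = 0.

**Lemma 4.** *If X/𝔪X ∈ 𝒞 and F = X/tX has finite length, then X ∈ 𝒞.*

*Proof.* Suppose F ≠ 0. Take the largest i ≥ 0 with 𝔪ⁱF ≠ 0, and choose r ∈ 𝔪ⁱ with rF ≠ 0. Multiplication by r makes rF a quotient of X/𝔪X. So rF ⊆ tF = 0, a contradiction. ∎

*Proof of Theorem A.* For 𝒰 ∈ tors(Λ/𝔪Λ), put 𝒰⁺ = {X : X/𝔪X ∈ 𝒰}, as in [Kim, IK]. This is a torsion class because reduction modulo 𝔪 is right exact. Its intersection with mod(Λ/𝔪Λ) is 𝒰.

(a) Lemma 4 gives 𝒯 = (𝒯₀)⁺ ∩ fl Λ. Hence 𝒰 ↦ 𝒰⁺ ∩ fl Λ is the inverse map.

(b) The same equality gives $(\mathcal T_0)^+\subseteq\overline{\mathcal T}$. The reverse inclusion holds because X/𝔪X has finite length. So $\overline{\mathcal T}=(\mathcal T_0)^+$ is a torsion class with finite length part 𝒯. Consequently, a torsion class 𝒞 lies in $[\mathcal T,\overline{\mathcal T}]$ exactly when 𝒞 ∩ fl Λ = 𝒯.

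(c) Localization is exact and essentially surjective, and it commutes with Hom. It therefore takes torsion pairs to torsion pairs. Thus K𝒞 is a torsion class, and KX ∈ K𝒞 exactly when K(X/tX) = 0. As R has dimension one, this says that X/tX has finite length. For $\mathcal C\in[\mathcal T,\overline{\mathcal T}]$, Lemma 4 now gives

$$\mathcal C=\{X\in\overline{\mathcal T}:KX\in K\mathcal C\}.$$

This proves injectivity. Conversely, for $\mathcal V\in[0,K\overline{\mathcal T}]$, the class $\{X\in\overline{\mathcal T}:KX\in\mathcal V\}$ is a torsion class containing 𝒯, and its localization is 𝒱. ∎

## 6. Mutation over an arbitrary ring

Now let Λ be any ring. Formulas (1)–(3) and Lemma 1 remain valid. For a presilting P, consider triangles

$$\Lambda\to B\to P'\xrightarrow{\ \beta\ }\Lambda[1],\qquad\Lambda\xrightarrow{\ \alpha\ }P''\to C\to\Lambda[1],\tag{5}$$

where β is a right and α is a left (add P)-approximation. When they exist, P ⊕ B is the *Bongartz completion* and P ⊕ C is the *co-Bongartz completion*. The latter is silting by Lemma 1. So is the former, by the duality Hom(−, Λ)[1], which preserves two-term complexes and interchanges Λ and Λ[1]. Over a noetherian algebra both approximations exist, which is [Kim, Theorem 1.2(a)].

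Write |X| for the number of non-isomorphic indecomposable summands of X.

**Theorem B** ([Kim, Theorems 1.2(b) and 1.3]). *Suppose 𝒦² is Krull–Schmidt and P is presilting with |P| = |Λ| − 1. Up to additive equivalence:*

*(a) Every silting T with P ∈ add T is the Bongartz or the co-Bongartz completion of P.*

*(b) If both completions exist, the co-Bongartz completion is an irreducible left mutation of the Bongartz completion.*

**Lemma 5** (Schanuel). *Given triangles U → A → C → U[1] and U → A′ → C′ → U[1], there are triangles A → Z → C′ → A[1] and A′ → Z → C → A′[1]. If C′ ≥ A and C ≥ A′, then A ⊕ C′ ≅ A′ ⊕ C.*

*Proof.* Let Z be the cone of U → A ⊕ A′, and apply the octahedral axiom to the composites with the two projections. Under the last hypothesis, both triangles split. ∎

In particular, by (3), if C is the cone of a left (add P)-approximation of an object U, then add(P ⊕ C) is independent of the approximation.

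**Lemma 6.** *Let T be silting. Then T satisfies (iv), and each U ∈ proj Λ has a triangle U → A → C → U[1] with A, C ∈ add T. If 𝒦² is Krull–Schmidt, then |T| = |Λ|.*

*Proof.* Allow arbitrary modules in §2, and arbitrary direct sums in the definition of Fac. The class D(T) is closed under sums and products, because T has finitely generated terms. The proofs of (i)⇒(ii)⇒(iii)⇒(iv) then apply with one change. For g, take the canonical map $T^{(J)}\to Q$ with J = Hom(T, Q). Formula (2) remains valid when its second complex has infinitely generated terms, and the resulting section of g lands in a finite subsum.

Put M = H⁰T. The product $M^M$ lies in D(T), so it is generated by M. Hence its element $(x)_{x\in M}$ is the image of some v ∈ Mⁿ under a homomorphism. Every x ∈ M is therefore the image of v under a map Mⁿ → M. Since H⁰ is full, v defines a left (add T)-approximation Λ → Tⁿ. Taking sums and restricting to summands gives an approximation of each U. Its cone lies in add T by Lemma 1 and (iv).

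Fix such triangles Uᵢ → Aᵢ → Cᵢ → Uᵢ[1] for the indecomposable projectives Uᵢ. The classes [Uᵢ] = [Aᵢ] − [Cᵢ] form a basis of K₀(proj Λ), so |T| ≥ |Λ|.

Conversely, let Q = (U → V) ∈ add T. Take triangles U → A → C → U[1] and V → A′ → C′ → V[1] that are sums of the fixed ones. The cone of U → V → A′ is an extension of C′ by Q, so it is Q ⊕ C′. Lemma 5 gives

$$A\oplus Q\oplus C'\cong A'\oplus C.$$

Hence the |Λ| classes [Aᵢ] − [Cᵢ] generate the split Grothendieck group of add T, which is free of rank |T|. ∎

*Proof of Theorem B.* (a) Here we retain the argument of [DK] and [Kim, Lemmas 2.9 and 2.10]. Lemma 6 gives a triangle

$$\Lambda\xrightarrow{\ f\ }T_0\xrightarrow{\ g\ }T_1\to\Lambda[1],\qquad T_0,T_1\in\operatorname{add}T.$$

After cancelling isomorphism summands of g, we may assume that g is radical. Let a: T₀ → T₁ be any map. Since Λ ≥ Λ, the map af lifts along g. By (3), the lift has the form df. Then (a − gd)f = 0, so a = gd + hg for some h. Thus every such a is radical, and T₀ and T₁ have no nonzero common summand.

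By Lemma 6, exactly one indecomposable summand of T lies outside add P. Hence T₀ or T₁ lies in add P. By (3) or its dual, our triangle is one of those in (5). The corresponding completion lies in add T, so it is equivalent to T by (iv).

(b) Apply Lemma 5 to (5). The triangle P″ → Z → P′ → P″[1] splits, so the other triangle is

$$B\to P'\oplus P''\to C\to B[1].$$

Its first map is a left (add P)-approximation by (3). By Lemma 6, B ≅ P₁ ⊕ Yʳ, where P₁ ∈ add P, r ≥ 1, and Y is indecomposable and not in add P. Restricting the approximation to Y gives an approximation u of Y. Let Y′ be its cone.

Now $\mathrm{id}_{P_1}\oplus u^{\oplus r}$ is a second left (add P)-approximation of B, with cone (Y′)ʳ. Lemma 5 gives add(P ⊕ C) = add(P ⊕ Y′). The complex P ⊕ Y′ is the irreducible left mutation of P ⊕ Y, as required. ∎

**Remark.** The bijection in the Main Theorem also reflects mutation. A left mutation Y → X′ → Z → Y[1] is strictly decreasing, because Hom(Y, Z[1]) = 0 while Z → Y[1] is nonzero. Suppose $\bar T$ is an irreducible left mutation of $\bar S$. Then S > T. By the claim in §4, there is X ∈ add S with |X| = |S| − 1 and $\bar X\in\operatorname{add}\bar T$. Part (a) of the Main Theorem and (iv) give X ∈ add T. By Theorem B, one of S and T is an irreducible left mutation of the other, and the order shows that T is the mutation of S.
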